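\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Sub-Poissonian fluctuations at every density in a 1D Bose gas:
the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when repulsion removes the super-Poissonian atom number
fluctuations of a one-dimensional Bose gas. Starting from the Yang-Yang
equations, we prove that the fluctuations in a long slice are sub-Poissonian
at every density if and only if $t=2\hbar^2k_BT/mg^2$ is at most
$t_*\simeq0.8453$, the root of $e^{1/2t}\,\mathrm{erfc}(1/\sqrt{2t})=1/2$.
The proof extends to a class of non-thermal stationary states. Just above
$t_*$, a single super-Poissonian window opens from zero density. We also show
that, for any interaction strength, the gas is sub-Poissonian once the
chemical potential exceeds $4.02\,k_BT$.
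\end{abstract}

\maketitle

Counting the atoms in a small part of a quantum gas gives direct access to its
correlations. Such measurements have revealed the bunching of
bosons~\cite{Esteve06}, Pauli suppression in Fermi
gases~\cite{Mueller10,Sanner10}, three-body correlations~\cite{Armijo10} and
the zero-point motion of phonons~\cite{Armijo12}. The natural reference is the
Poissonian variance of independent particles. In a repulsive Bose gas,
exchange raises the variance above this level while interactions lower it.

This competition is strongest in one dimension (1D). Jacqmin \textit{et
al.}~\cite{Jacqmin11} saw a weakly interacting 1D gas pass from super- to
sub-Poissonian fluctuations with increasing density. At stronger coupling they
could no longer resolve a super-Poissonian region. Pietraszewicz and
Deuar~\cite{Pietraszewicz17} later mapped the variance by solving the
Yang-Yang equations~\cite{YangYang69} numerically. In the notation defined
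below, they located the Poissonian line at $k_BT\approx gn$ in the
quasi-condensate and at $t\approx1$ in the dilute gas. Closed expressions
exist for the second virial coefficient~\cite{Yang70,DeRosi19} and for the
thermodynamics in six asymptotic regimes~\cite{Kerr24}, but not in the central
crossover where these regimes meet. The full distribution of the atom number
has been obtained for very short slices~\cite{Bastianello18} and for weak
interactions~\cite{Arzamasovs19}. Finally, the variance in any stationary
state has an exact integral representation~\cite{DeNardis16,Doyon17}, which is
our starting point.

In this work, we find the exact temperature at which the super-Poissonian
region disappears. It is the temperature at which the second virial
coefficient vanishes. That this condition is necessary follows from the known
dilute limit. Our main result is that it is also sufficient: a two-body
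criterion decides the question at \textit{all} densities, including the
crossover in which there is no small parameter. We also derive an upper bound
on the variance that extends the weak-coupling criterion $\mu\gtrsim k_BT$ of
Ref.~\cite{Jacqmin11}, up to a numerical factor, to every interaction
strength. All results are analytical and concern slices much longer than the
correlation length.

We consider bosons of mass $m$ with a contact interaction of strength
$g>0$~\cite{Lieb63}, at temperature $T$, chemical potential $\mu$ and density
$n$. Equilibrium is specified by $\gamma=mg/\hbar^2n$ and
$t=2\hbar^2k_BT/mg^2$~\cite{Kheruntsyan05}. Along a trapped cloud $\gamma$
varies while $t$ is constant. The variance in a long slice is
$\langle\delta N^2\rangle=F\langle N\rangle$, with
\begin{equation}
F=\frac{k_BT}{n}\left(\frac{\partial n}{\partial\mu}\right)_T ,
\label{eq.F}
\end{equation}
and sub-Poissonian means $F<1$. In the derivations we measure energies in
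units of $k_BT$ and wavenumbers in units of $\sqrt{2mk_BT}/\hbar$. Integrals
run over the real line. The Yang-Yang equation~\cite{YangYang69,Dorlas89}
is then
\begin{equation}
\epsilon=k^2-\mu-Ku,\qquad u=\ln(1+e^{-\epsilon}),
\label{eq.YY}
\end{equation}
where $K$ is the convolution with $K(k)=c/[\pi(c^2+k^2)]$ and $c=t^{-1/2}$.
It has a unique solution with $\epsilon-k^2$ bounded. This solution is smooth
in $k$ and $\mu$, even in $k$, and increasing for
$k>0$~\cite{YangYang69,Kozlowski14}.

For even functions, `increasing' and `decreasing' will refer to the dependence
on $|k|$. The convolution $K$ maps even decreasing functions to even
decreasing functions. Hence $Ku$ is decreasing, that is,
\begin{equation}
\epsilon'(k)\geq2k\qquad(k\geq0).
\label{eq.class}
\end{equation}
With the occupation $\theta=1/(1+e^{\epsilon})$, we define $D$, $w$ and $h$ by
\begin{equation}
D=1+Kw,\qquad w=\theta D,\qquad h=D-w .
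\label{eq.D}
\end{equation}
These are $2\pi$ times the densities of states, particles and holes, so that
$2\pi n=\int w$. Since $\theta\leq\theta(0)<1$, the series
$D=\sum_l(K\theta)^l1$ converges uniformly. It shows that $D$ is bounded, even
and strictly decreasing.

In terms of the symmetric operator ${\cal L}=1/\theta-K$, Eq.~(\ref{eq.D})
reads ${\cal L}w=1$. Equation~(\ref{eq.YY}) gives $\partial_\mu\epsilon=-D$,
and therefore ${\cal L}\,\partial_\mu w=hD$. Multiplying by $w$ and
integrating, one recovers the formula of Refs.~\cite{DeNardis16,Doyon17},
\begin{equation}
F=\overline{hD},\qquad
\overline{\phi}\equiv\frac{\int w\phi}{\int w}.
\label{eq.FhD}
\end{equation}
In this form it also gives the variance in a generalized Gibbs state with
occupation $\theta$.

We begin with the dense gas, and show that in equilibrium, for every $t$,
\begin{equation}
\tilde\mu\,F\leq2+2\sqrt F,\qquad
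\tilde\mu=\mu-\ln(1+e^{-\mu}).
\label{eq.dense}
\end{equation}
Thus $F<1$ whenever $\tilde\mu>4$, and in particular for
$\mu\geq4.02\,k_BT$. At large $\mu$ the resulting bound on $F$ behaves as
$2k_BT/\mu$. This is twice the quasi-condensate value used in
Ref.~\cite{Jacqmin11}, but it requires no assumption on $\gamma$.

The derivation uses the identity
$\phi=\sum_l(\theta K)^l\theta{\cal L}\phi$, valid for bounded $\phi$. It
shows that ${\cal L}\phi\geq0$ implies $\phi\geq0$. For odd $\phi$ the same
implication holds on the half-line $k>0$, because $K(k-p)\geq K(k+p)$ for
$k,p>0$. With $\tilde K(k)=kK(k)$ one also has
\begin{equation}
\begin{split}
{\cal L}(k\phi)&=k{\cal L}\phi+\tilde K*\phi,\\
(\tilde K*\phi)'&=B*(\phi-K\phi).
\end{split}
\label{eq.comm}
\end{equation}
Indeed, $K$ and $\tilde K'$ have Fourier transforms $e^{-c|x|}$ and
$c|x|e^{-c|x|}$, so the second line holds if $B$ has the transform
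$c|x|/(e^{c|x|}-1)$. This function is convex in $|x|$ and falls from $1$ to
$0$. By P\'olya's criterion~\cite{Feller}, $B$ is a probability density.

Let $j=-u'=\theta\epsilon'$, which obeys ${\cal L}j=2k$ by
Eq.~(\ref{eq.YY}). Since $w-Kw=1-h\leq1$ and $\tilde K*w$ is odd,
Eq.~(\ref{eq.comm}) gives ${\cal L}(kw)\leq2k$ for $k>0$. Hence $kw\leq j$ for
$k>0$, and $kj\leq j^2/w$ everywhere. Next, Eq.~(\ref{eq.YY}) can be written
$e^{u-Ku}=e^{-Ku}+e^{\mu-k^2}$, so that
\[
\mu-k^2\leq u-Ku\leq\ln(1+e^{\mu}).
\]
Using ${\cal L}u\geq u-Ku$ and ${\cal L}(kj)=2k^2-B*(u-Ku)$, we obtain
${\cal L}(2u+kj)\geq\tilde\mu={\cal L}(\tilde\mu w)$. Therefore
\begin{equation}
\tilde\mu\,w\leq2u+j^2/w .
\label{eq.point}
\end{equation}
We multiply by $hD=w^2(1-\theta)/\theta^2=w^2/[4\sinh^2(u/2)]$ and integrate.
For the first term on the right, $u\sqrt{hD}\leq w$ and the Cauchy-Schwarz
inequality give $\int uhD\leq\sqrt F\int w$. For the second, we differentiate
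${\cal L}j=2k$ to get ${\cal L}j'=2-hDj^2/w^2$. As
$\int w{\cal L}j'=\int j'=0$, this yields $\int hDj^2/w=2\int w$, the Galilean
sum rule for the Drude weight~\cite{Doyon17}. This proves
Eq.~(\ref{eq.dense}).

Super-Poissonian fluctuations are thus confined to $\mu<4.02\,k_BT$, and we
now ask whether they occur at all. At small fugacity $z=e^\mu$ one has
$w\simeq ze^{-k^2}$ and $hD\simeq1+2Kw-w$. Equation~(\ref{eq.FhD}) then
reproduces the virial result~\cite{Yang70,DeRosi19}
\begin{equation}
F=1+\frac{2\Phi(1/\sqrt{2t})-1}{\sqrt2}\,z+O(z^2).
\label{eq.virial}
\end{equation}
Here $z\simeq n\lambda_T$ with $\lambda_T=\sqrt{2\pi\hbar^2/mk_BT}$. The
decreasing function $\Phi(x)=e^{x^2}\mathrm{erfc}(x)$ enters through
\begin{equation}
\int dp\,K(p)\,e^{-\alpha p^2}=\Phi(c\sqrt\alpha).
\label{eq.voigt}
\end{equation}
Let $x_*$ solve $\Phi(x_*)=1/2$. The values $\Phi(0.7675)=0.5006$ and
$\Phi(0.77)=0.4997$ bracket the root, which is $x_*\simeq0.7691$. Our main
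result is
\begin{equation}
F<1\ \text{for all }n>0
\iff t\leq t_*\equiv\frac{1}{2x_*^2}\simeq0.8453 .
\label{eq.main}
\end{equation}
For $t>t_*$, Eq.~(\ref{eq.virial}) gives $F>1$ at low density. For
$t\leq t_*$ we prove more than is stated: $F<1$ in \textit{every} stationary
state whose $\epsilon(k)$ is even, continuously differentiable and obeys
Eq.~(\ref{eq.class}). The gas need not have thermalised, and $T$ then only
sets the unit in Eq.~(\ref{eq.class}).

Equation~(\ref{eq.main}) sharpens the interpretation of
Ref.~\cite{Jacqmin11}. The strong-coupling data there were taken at $t=5.4$
and $T=40$~nK, and gave $F<1.3$ within the resolution. At this value of $t$ a
super-Poissonian region is still present, and it starts as
$F\simeq1+0.33\,n\lambda_T$. At the same coupling, it disappears at
$T\simeq6.3$~nK.

Because it holds at all densities, Eq.~(\ref{eq.main}) also constrains rare
fluctuations. For $t\leq t_*$ it says that $ne^{-\mu}$ is strictly decreasing
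in $\mu$. For a grand-canonical segment of length $\Delta\to\infty$ and any
$\lambda\neq0$, it follows that
\[
\frac{\ln\langle e^{\lambda N}\rangle}{\Delta}\to
\int_0^\lambda d\lambda'\,n(\mu+\lambda')<n(\mu)\,(e^\lambda-1).
\]
The right-hand side is the Poissonian value. By the Chernoff bound, a fixed
relative excess or deficit of atoms (with $N/\langle N\rangle>0$) is therefore
exponentially rarer than for independent particles.

We now turn to the proof of Eq.~(\ref{eq.main}). We assume only that
$t\leq1$ and that Eq.~(\ref{eq.class}) holds. We first reduce $F$ to two
numbers, a mean occupation $\tau$ and an overlap $r$. We then bound $r$ by
comparison with an ideal Fermi gas that has the same $\tau$. Two inequalities
for explicit functions complete the argument. We repeatedly use Chebyshev's
integral inequality: under any positive weight, two functions that vary in
opposite directions have non-positive covariance.

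The first step is to show that $\overline{hD}\leq\overline h\,\overline D$.
For $k,p\geq0$, write $K(k-p)+K(k+p)=2c/(\pi G)$, where
\[
G=\frac{[c^2+(k-p)^2]\,[c^2+(k+p)^2]}{c^2+k^2+p^2}\geq c^2\geq1 .
\]
One finds
$\partial G/\partial(k^2)=1-4p^2(c^2+p^2)/(c^2+k^2+p^2)^2\leq1$, so
$\partial_k\ln G\leq2k$. Integration against $w(p)$ gives $-D'\leq2k(D-1)$.
With Eq.~(\ref{eq.class}) we get, for $k\geq0$,
\begin{equation}
h'=(1-\theta)(D'+w\epsilon')\geq2k(1-\theta)(1-h).
\label{eq.h}
\end{equation}
Thus $h$ increases wherever it is below $1$. Moreover $h\to1$ at infinity, and
$\overline h<1$ because $\int w(1-h)=\int w(w-Kw)>0$, as one sees in Fourier
space. There is consequently a $k_h$ such that $h\leq\overline h$ for
$|k|<k_h$ and $h\geq\overline h$ for $|k|>k_h$. Since $D$ is decreasing,
$(h-\overline h)[D-D(k_h)]\leq0$, and averaging gives
$F\leq\overline h\,\overline D$.

We introduce
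\[
\tau=\frac{\int D^2\theta^2}{\int D^2\theta},\qquad
q=\sqrt{1-\tau},\qquad
r=\frac{\int wKw}{\int w^2}.
\]
All three lie in $(0,1)$. From $\overline w=\tau\overline D$ and
$\overline D=1+r\overline w$ one gets $\overline D=1/(1-r\tau)$ and
$\overline h=q^2\overline D$. Hence
\begin{equation}
\frac1{\sqrt F}\geq\frac{1-r\tau}{q}
=1+\frac\tau q\left(\frac1{1+q}-r\right),
\label{eq.reduce}
\end{equation}
and it suffices to prove $1/r>1+q$.

The second step is the comparison with a Fermi function
$f_\nu(k)=1/(1+e^{k^2-\nu})$. Its mean occupation
$\tau_\nu=\int f_\nu^2/\int f_\nu$ is continuous in $\nu$ and tends to $1$ as
$\nu\to\infty$. By Eq.~(\ref{eq.class}), $\eta(k)=k^2-\epsilon(k)$ is
non-increasing, and $\theta\geq f_\nu$ exactly where $\eta\geq\nu$.

As $\theta(0)>\tau$, there is a $k_1>0$ with $\theta(k_1)=\tau/2$. Set
$\nu_1=\eta(k_1)$. Then $\theta\geq f_{\nu_1}\geq\tau/2$ for $|k|<k_1$, and
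both inequalities are reversed for $|k|>k_1$. In either case
$\theta(\theta-\tau)\geq f_{\nu_1}(f_{\nu_1}-\tau)$. The definition of $\tau$
then gives
\[
0\geq\int D^2f_{\nu_1}(f_{\nu_1}-\tau)
>(\tau_{\nu_1}-\tau)\int D^2f_{\nu_1},
\]
where the last step is Chebyshev's inequality for the strictly decreasing
functions $D^2$ and $f_{\nu_1}$. So $\tau_{\nu_1}<\tau$, and we can fix
$\nu>\nu_1$ with $\tau_\nu=\tau$. Writing $f=f_\nu$, we claim that
\begin{equation}
\frac{\int w^2\cosh\lambda k}{\int w^2}\leq
\frac{\int f^2\cosh\lambda k}{\int f^2}\equiv Z(\lambda)
\label{eq.compare}
\end{equation}
for all $\lambda>0$. Let $y=\cosh\lambda k-Z(\lambda)$, which is increasing
and obeys $\int f^2y=0$, and let $k_y$ be its positive zero. We must show that
$\int w^2y\leq0$.

Suppose first that $\eta(k_y)\leq\nu$. On the half-line of $k>0$ where
$\theta\leq f$, which contains $k_y$, one has
\[
(\ln\theta)'\leq-2k(1-\theta)\leq-2k(1-f)=(\ln f)' .
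\]
At smaller $k$ one has $\theta/f>1$. The ratio $w/f=D\theta/f$ is therefore at
least its value $\rho$ at $k_y$ when $|k|<k_y$, and at most $\rho$ when
$|k|>k_y$. This gives $\int w^2y\leq\rho^2\int f^2y=0$.

Suppose instead that $\eta(k_y)>\nu$. Since $\eta(k_1)<\nu$, there is a
$k_0\in(k_y,k_1)$ with $\eta(k_0)=\nu$. At this point $y>0$ and
$\theta=f>\tau/2$. We can thus choose $\xi>0$ such that the increasing
function $y-\xi+\xi\tau/(\theta+f)$ vanishes at $k_0$. Its product with
$\theta^2-f^2$ is then nowhere positive, which can be written
\[
\theta^2y-\xi\,\theta(\theta-\tau)\leq f^2\,[\,y-\xi+\xi\tau/f\,].
\]
We multiply by $D^2$ and integrate. The left side gives $\int w^2y$, by the
definition of $\tau$. On the right, the bracket is increasing and has zero
mean under the weight $f^2$, because $\tau_\nu=\tau$. As $D^2$ is decreasing,
the integral is non-positive. This proves Eq.~(\ref{eq.compare}).

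To bound $Z$ we integrate by parts, as is done in concentration inequalities
based on Stein kernels~\cite{Nourdin09}. Let
\[
U=-\ln(1-f),\qquad S=\frac{2\int(U-f)}{\int f^2}.
\]
One has $(U-f)'=-2kf^2$, and $(U-f)/f^2=\sum_{l\geq0}f^l/(l+2)$ is decreasing.
Chebyshev's inequality gives
\[
Z'(\lambda)=\frac{\lambda\int(U-f)\cosh\lambda k}{2\int f^2}
\leq\frac{\lambda S}{4}Z(\lambda),
\]
so $Z\leq e^{\lambda^2S/8}$. For $p>0$, we apply the Cauchy-Schwarz inequality
to $w(k)e^{-\lambda k/2}$ and $w(k+p)e^{\lambda(k+p)/2}$. Using
Eq.~(\ref{eq.compare}) with $\lambda=2p/S$, we obtain
\[
\frac{\int dk\,w(k)w(k+p)}{\int w^2}\leq e^{-\lambda p/2}Z(\lambda)
\leq e^{-p^2/2S}.
\]
The left side is even in $p$, and Eq.~(\ref{eq.voigt}) yields
\begin{equation}
r\leq\Phi\big(1/\sqrt{2tS}\big).
\label{eq.r}
\end{equation}

The third step concerns the ideal Fermi gas alone. We show that, at every
degeneracy,
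\begin{equation}
S<\frac{3+q}{4q^2}.
\label{eq.S}
\end{equation}
Regard $U$ as a random variable, with $k$ distributed according to
$f/\int f$, and denote expectations by $\mathrm E$. Then
\[
q^2=\mathrm E\,e^{-U},\qquad \tau S=2\,\mathrm E\,\varphi(U),
\]
where $\varphi(U)=U/(1-e^{-U})-1$ is convex. Since $dU=-2kf\,dk$, the density
of $U$ is proportional to $1/k(U)$ on $(0,U_0)$. Here
$k^2(U)=\nu-\ln(e^U-1)$ is convex and vanishes at $U_0$.

Put $b=\mathrm E\,U$, and let $Y$ have a density proportional to
$(3b/2-Y)^{-1/2}$ on $(0,3b/2)$. Then $\mathrm E\,Y=b$ and
$\mathrm E\,Y^2=6b^2/5$. By convexity, $k^2(U)/(U_0-U)$ decreases with $U$.
The density of $U$ is thus $(U_0-U)^{-1/2}$ times an increasing factor, which
implies $b\geq2U_0/3$. The range of $U$ is therefore contained in that of $Y$.
Again by convexity, the density of $U$ exceeds that of $Y$ on a single
interval. Given any convex function, subtract its chord over this interval.
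The remainder is non-positive inside the interval and non-negative outside,
while the chord has the same mean for $U$ and $Y$. So the mean of a convex
function of $U$ is at most its mean for $Y$. This is the cut criterion of
Karlin and Novikoff~\cite{Karlin63}.

We apply it first to $\varphi$. From $\varphi(Y)\leq Y/2+Y^2/12$ we get
$\mathrm E\,\varphi(Y)\leq b/2+b^2/10$. In addition, $\mathrm E\,\varphi(Y)-b$
decreases with $b$, because $\varphi(Y)-Y$ decreases with $Y$ and the law of
$Y/b$ is fixed. Hence
\begin{equation}
4\tau S\leq
\begin{cases}
4b+4b^2/5, & b\leq3,\\
8b-24/5, & b\geq3 .
\end{cases}
\label{eq.tauS}
\end{equation}
We apply it next to $e^{-U}$, and find
$q^2\leq I(b)=\int_0^1dx\,e^{-3b(1-x^2)/2}$. This integral satisfies
$2bI'+(1+3b)I=1$. Define $J=1+b+b^2/3$ for $b\leq3$ and $J=3b-2$ for $b\geq3$.
In these two ranges $J(1+3b-J)-2bJ'$ equals $b^2(3+3b-b^2)/9$ and $3b-6$
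respectively, and so is non-negative. This means that
$\sqrt b\,e^{3b/2}(1/J-I)$, which vanishes at $b=0$, is non-decreasing.
Therefore $q^{-2}\geq J$. As $(J-1)(3+J^{-1/2})$ increases with $J$,
\begin{equation}
\frac{\tau(3+q)}{q^2}\geq(J-1)(3+J^{-1/2}).
\label{eq.J}
\end{equation}
For $b\geq3$, the right side is at least $9b-9+6/\sqrt7>8b-24/5$. For
$b\leq3$ it equals $b\,[3+b+(1+b/3)J^{-1/2}]$. This exceeds $4b+4b^2/5$,
because
\[
\Big(1-\frac b5\Big)^2J=1+\frac{3b}5-\frac{b^2(2+7b-b^2)}{75}
<\Big(1+\frac b3\Big)^2 .
\]
Equations~(\ref{eq.tauS}) and (\ref{eq.J}) thus give Eq.~(\ref{eq.S}).

The value of $t_*$ enters only in the last step. Let $M(s)=1/\Phi(x_*s)$,
which increases from $M(0)=1$ through $M(1)=2$. Let $d=\sqrt{3+q}/2$, so that
$\sqrt3/2<d<1$ and $q<d$. Equations~(\ref{eq.r}) and (\ref{eq.S}) give
\begin{equation}
\frac1r>M\Big(\frac qd\sqrt{\frac{t_*}{t}}\Big).
\label{eq.M}
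\end{equation}
Set $\beta=2x_*/\sqrt\pi$. The bracket $0.7675<x_*<0.77$ implies
$\sqrt3/2<\beta<1$. From $\Phi'=2x\Phi-2/\sqrt\pi$ we have
$M'=\beta M^2-\pi\beta^2sM/2$. We compare $M$ with the polynomial
$P=1+\beta s+(1-\beta)s^2$, which takes the same values at $s=0$ and $s=1$.
Substitution gives
\[
(M-P)'=\big[\beta(M+P)-\tfrac\pi2\beta^2s\big](M-P)+sR(s),
\]
where, with $\omega=(2-\pi/2)\beta^2$,
\begin{align*}
R(s)={}&\omega+2\beta-2+\beta(\omega-\beta^2-2\beta+2)\,s\\
&+(1-\beta)\,\omega s^2+\beta(1-\beta)^2s^3 .
\end{align*}
This cubic is convex for $s\geq0$. One has $R(0)>0$ because $\beta>\sqrt3/2$,
and $R(1)=5\beta-\pi\beta^2-2<0$ because $8\pi>25$. So $R$ changes sign once
on $[0,1]$. After multiplication by a positive integrating factor, $M-P$
therefore rises from zero and then falls back to zero at $s=1$. Hence
$M\geq P$ on $[0,1]$.

Finally, using $q=4d^2-3$,
\[
P(q/d)-1-q=\frac{q(1-d)}{d^2}\big[(4\beta-3)d-3(1-\beta)\big].
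\]
The bracket exceeds its value at $d=\sqrt3/2$, which is
$(2\sqrt3+3)(\beta-\sqrt3/2)\equiv8C>0$. Since $1-d\geq(1-q)/8$, we arrive at
\begin{equation}
M(q/d)\geq1+q+Cq(1-q).
\label{eq.final}
\end{equation}
For $t\leq t_*$, Eqs.~(\ref{eq.M}) and (\ref{eq.final}) give $1/r>1+q$. By
Eq.~(\ref{eq.reduce}) this means $F<1$, which completes the proof of
Eq.~(\ref{eq.main}).

The margin in Eq.~(\ref{eq.final}) also determines how the super-Poissonian
region appears in equilibrium. For $t_*\leq t\leq1$, the boundedness of $M'$
on $[0,1]$ gives
\[
1/r>1+q+q\,[\,C(1-q)-C'(t-t_*)\,]
\]
with a constant $C'$. Thus $F\geq1$ requires $\tau=O(t-t_*)$. Now
$\mu<\eta(k_1)<\nu$, and $\tau_\nu$ is small only for $\nu\to-\infty$, where
$\tau_\nu\simeq e^\nu/\sqrt2$. So $F\geq1$ also requires $z=O(t-t_*)$. Near
$z=0$, the implicit function theorem applied to Eq.~(\ref{eq.YY}), written for
the bounded function $ue^{k^2}/z$, shows that
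\[
(F-1)/z=A_1(t)+A_2(t)\,z+O(z^2)
\]
is analytic in $z$ and $t$. Equation~(\ref{eq.virial}) gives $A_1(t_*)=0$ and
$A_1'(t_*)>0$. At $t=t_*$ and small $z$, Eqs.~(\ref{eq.reduce}),
(\ref{eq.M}) and (\ref{eq.final}) bound $F^{-1/2}-1$ from below by a positive
multiple of $\tau^2$, and hence of $z^2$. Therefore $A_2(t_*)<0$. It follows
that, for $t$ slightly above $t_*$, one has $F>1$ on exactly one interval of
densities $0<n<n_c$. To leading order, $n_c\lambda_T$ is proportional to
$t-t_*$, and the maximum of $F-1$ is proportional to $(t-t_*)^2$.

In summary, we have proved that the repulsive 1D Bose gas is sub-Poissonian at
all densities precisely when $k_BT\leq t_*\,mg^2/2\hbar^2$, with
$t_*\simeq0.8453$. The disappearance of the super-Poissonian region, reported
as a trend in Ref.~\cite{Jacqmin11}, thus occurs at a sharply defined point
within the smooth crossover to strong interactions. The excess variance
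vanishes quadratically there, so that it drops below a given experimental
resolution before the threshold is reached. The sign of the initial slope in
Eq.~(\ref{eq.virial}) is a more sensitive test, and by Eq.~(\ref{eq.main}) it
settles the matter for the whole cloud in the local density approximation.
Several questions remain open. We have shown that the Poissonian level is
crossed only once for $t$ near $t_*$, but not for all $t>t_*$, and we do not
expect the constant $4.02$ to be optimal. Slices comparable to the correlation
length, for which quantum fluctuations contribute~\cite{Armijo12}, lie outside
the thermodynamic description used here.

\end{document}
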